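\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claim}[1]{\begin{trivlist}\item[]{\bf #1}\em}{\end{trivlist}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\quot}{/\!\!/}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Bounded differential forms and smoothness\\ of reductive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be the quotient of a smooth affine variety $X$ by a reductive group $G$. Jamet proved that $Y$ is smooth in codimension $k+1$ if every invariant horizontal $k$-form on $X$ comes from a K\"ahler form on $Y$, where $1\le k\le\dim Y$. We prove that $Y$ is in fact smooth: for every $k$ if $G$ is finite, for every $k\ge2$ if the identity component of $G$ is central, and, for arbitrary $G$, as soon as $k$ exceeds an explicit bound that does not involve $\dim Y$. The first two ranges are optimal. For representations of a connected semisimple group, the bound can be chosen to depend on the group alone.
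\end{abstract}

\section*{Introduction}

Let a reductive group $G$ act on a smooth affine variety $X$, with quotient $\pi:X\to Y$, and put $n=\dim Y$. Pulling back K\"ahler forms gives morphisms
\[
(d\pi^k)^G:\Omega^k_Y\longrightarrow(\Omega^k_{X,G})^G
\]
to the sheaves of invariant horizontal forms. Brion \cite{Bri} showed that they are isomorphisms when $Y$ is smooth. We study the converse.

\begin{claim}{Question}
For which $k$ with $1\le k\le n$ does the surjectivity of $(d\pi^k)^G$ force $Y$ to be smooth?
\end{claim}

For $G$ finite and $k=1$ the question is due to Fogarty \cite{Fog}, who settled the abelian case. The known result for general groups is the following.

\begin{claim}{Theorem (Jamet \cite{Jam})}
For $1\le k\le n$, the morphism $(d\pi^k)^G$ is surjective in codimension $k+1$ if and only if $Y$ is smooth in codimension $k+1$.
\end{claim}

Jamet also obtained smoothness in every degree $k$ for finite abelian groups, and suggested that a similar statement might hold for tori. Greb and Rollenske \cite{GR} found further finite quotients with nonzero cokernel. Recently Satriano and Shen \cite{SS} answered Fogarty's question for all finite groups, in degree $k=1$. For toric varieties, Haesemeyer and Henderson-Walshe \cite{HH} study kernels and cokernels in degrees one and two in connection with $K_2$-regularity.

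Our main theorem replaces smoothness in codimension $k+1$ by smoothness. For $y\in Y$, let $H$ be the stabilizer of a point of the closed orbit over $y$, and let $N$ be the slice representation of $H$.

\begin{claim}{Theorem (\ref{main})}
Let $r$ be the rank of $H$, and let $m$ be the largest dimension of an irreducible summand of $N$. Let $1\le k\le n$, and assume one of the following:
\begin{enumerate}
\item[(i)] $H$ is finite;
\item[(ii)] $H^0$ is central in $H$ and $k\ge2$;
\item[(iii)] $k\ge(2r+3)m-1$.
\end{enumerate}
Then $(d\pi^k)^G$ is surjective at $y$ if and only if $Y$ is smooth at $y$.
\end{claim}

Case (i) answers Fogarty's question in all degrees. Case (ii) covers all tori, and so confirms Jamet's suggestion for $k\ge2$. Case (iii) applies to every reductive group, and its bound does not depend on the multiplicities in $N$. For semisimple groups acting linearly, $m$ can be eliminated as well.

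\begin{claim}{Theorem (\ref{ss})}
Let $G$ be connected and semisimple. There is an integer $k_0(G)$ such that, for every $G$-module $X$ and $k_0(G)\le k\le n$, the morphism $(d\pi^k)^G$ is surjective if and only if $Y$ is smooth. For all but finitely many irreducible $X$, it is surjective in no degree $1\le k\le n$.
\end{claim}

Some restriction on $k$ is necessary (Appendix \ref{quadrics}). The converse of Brion's theorem fails in degree $1$ for every group of positive dimension, and in all degrees up to $2r+1$ for $\mathrm{SL}_{r+1}$.

The difficulty in passing from one degree to the next is that $df\wedge\alpha$ may be a K\"ahler form when $\alpha$ is not. We therefore look for forms that are \emph{unbounded} in the metric induced by an embedding of $Y$. This stronger property propagates to all higher degrees. It then suffices to produce one unbounded exact form, of degree at most $2$, $3$ or $(2r+3)m$ in the three cases.

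We do not claim that the constant in (iii) is optimal. Two questions remain open here: \emph{does (ii) hold whenever $H^0$ is a torus, and is there a bound depending only on $G$ for every reductive $G$ and every smooth $X$?}

\paragraph{Notation and conventions}
We work over $\C$. Reductive groups need not be connected, and $G^0$ is the identity component of $G$. A form on $X$ is horizontal if its contraction with each vector field of the action vanishes. We call an invariant horizontal algebraic form \emph{basic}.

For a normal variety $Y$, let $\Omega^{[k]}_Y$ be the direct image of $\Omega^k_{Y_\reg}$. The quotient $Y=X\quot G$ has rational singularities \cite{Bou}, so it is normal and Cohen--Macaulay. Jamet \cite{Jam} proved that $(\Omega^k_{X,G})^G$ lies between the sheaf of forms that extend to a resolution and $\Omega_Y^{[k]}$. For rational singularities these two sheaves agree \cite{KS}. Hence
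\[
(\Omega^k_{X,G})^G=\Omega^{[k]}_Y,
\]
and we identify basic forms on $X$ with forms on $Y_\reg$.

On a vector space, the \emph{weight} of a homogeneous form is its degree under homotheties, so that $df$ has weight $\deg f$. A \emph{reflection} is a nontrivial linear map of finite order that fixes a hyperplane.

\section{Bounded differentials}

Let $Y\subset\C^\ell$ be a normal affine variety of dimension $n$, and let $z_1,\dots,z_\ell$ be the coordinates. Give $Y_\reg$ the induced Hermitian metric. A holomorphic form on $Y_\reg$, defined near $y\in Y$, is \emph{bounded at $y$} if its pointwise norm is bounded on a neighbourhood of $y$. Two local embeddings give locally equivalent metrics, so this depends only on the analytic germ $(Y,y)$. K\"ahler forms are bounded.

For a $j$-form $\eta$ we have
\begin{equation}\label{parseval}
\sum_{i=1}^\ell|dz_i\wedge\eta|^2=(n-j)\,|\eta|^2 .
\end{equation}
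Indeed, the left side is unchanged by a unitary change of coordinates. At a given point we may thus assume that $dz_1,\dots,dz_n$ are orthonormal and that the other $dz_i$ vanish on the tangent space.

\begin{definition}
Let $b(Y,y)$ be the least $j$ for which there is a holomorphic $(j-1)$-form $\alpha$ on $Y_\reg$, defined near $y$, with $d\alpha$ unbounded at $y$. If there is none, put $b(Y,y)=\infty$.
\end{definition}

\begin{lemma}\label{formal}
In this definition, $\alpha$ may be taken to be a global algebraic section of $\Omega_Y^{[j-1]}$. Moreover $b(Y,y)\le b(Y,y')$ for all $y'$ near $y$, and $b(Y\times\C,(y,0))\le b(Y,y)$.
\end{lemma}

\begin{proof}[Proof of \ref{formal}]
Let $\alpha_s$ be finitely many global generators of $\Omega_Y^{[j-1]}$. They also generate its analytification, which is the sheaf of holomorphic forms on the smooth locus. We have $d(g\alpha_s)=dg\wedge\alpha_s+g\,d\alpha_s$, and $dg$ is a holomorphic combination of the $dz_i$. So all the forms $d\alpha$ are bounded at $y$ if and only if the finitely many forms $d\alpha_s$ and $d(z_i\alpha_s)$ are. This is an open condition on $y$. Finally, pull-back to $Y\times\C$ preserves norms.
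\end{proof}

\begin{proposition}\label{coker}
If $b(Y,y)-1\le k\le n$, with $b(Y,y)$ finite, then $\Omega^k_Y\to\Omega^{[k]}_Y$ is not surjective at $y$.
\end{proposition}

\begin{proof}[Proof of \ref{coker}]
Put $b=b(Y,y)$, and let $\alpha$ be an algebraic $(b-1)$-form with $d\alpha$ unbounded at $y$. By (\ref{parseval}), for each $j$ with $b\le j\le n$ there is a product $dz_I$ of $j-b$ differentials such that
\[
d\alpha\wedge dz_I=d(\alpha\wedge dz_I)
\]
is unbounded. This $j$-form is not K\"ahler at $y$. Neither is the $(j-1)$-form $\alpha\wedge dz_I$, because the derivative of a K\"ahler form is K\"ahler.
\end{proof}

The next statement sharpens, for normal varieties, the theorem of Kunz and Waldi \cite[5.22]{KW} that $\Omega^n_Y\to\Omega^{[n]}_Y$ is not surjective at a singular Cohen--Macaulay point.

\begin{proposition}\label{top}
If $Y$ is Cohen--Macaulay and singular at $y$, then some section of $\Omega_Y^{[n]}$ is unbounded at $y$.
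\end{proposition}

\begin{proof}[Proof of \ref{top}]
We work with analytic germs and take $y=0$. Choose a linear projection $p:\C^\ell\to\C^n$ whose kernel meets the tangent cone of $Y$ only at $0$. Then $p$ is finite on the germ, and $|z|\le C|p(z)|$ for $z\in Y$ near $0$.

The ring $\mathcal O_{Y,0}$ is free over $\mathcal O_{\C^n,0}$. Its rank $e$ is at least $2$, since $Y$ is singular. Choose a basis $1,g,\dots$ with $g(0)=0$. By duality for finite maps, the trace identifies $\Omega^{[n]}_{Y,0}$ with $\operatorname{Hom}_{\mathcal O_{\C^n,0}}(\mathcal O_{Y,0},\Omega^n_{\C^n,0})$. Hence there is an $n$-form $\eta$ with
\[
\operatorname{Tr}(g\eta)=dx_1\wedge\dots\wedge dx_n .
\]

Let $x$ tend to $0$ along a line not contained in the tangent cone of the branch locus of $p$. For a fixed $\epsilon>0$, the ball of centre $x$ and radius $\epsilon|x|$ avoids the branch locus. Over this ball, $p$ has $e$ holomorphic sections $\sigma_i$, all of size $O(|x|)$. By Cauchy's inequalities, their derivatives at $x$ are bounded independently of $x$. If $\eta$ were bounded, then
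\[
\operatorname{Tr}(g\eta)_x=\sum_i g(\sigma_i(x))\,(\sigma_i^*\eta)_x
\]
would tend to $0$, a contradiction. So $\eta$ is unbounded, and therefore so is one of the algebraic generators of $\Omega^{[n]}_Y$.
\end{proof}

\section{Bounded horizontal differentials}

In this section $V$ is a representation of a reductive group $G$, and $\pi:V\to Y=V\quot G$ is the quotient. Put $b(V,G)=b(Y,0)$. Homotheties move any point of $Y$ arbitrarily close to $0$, so (\ref{formal}) gives
\begin{equation}\label{vertex}
b(V,G)\le b(Y,y)\qquad\text{for all }y\in Y.
\end{equation}
Let $f_1,\dots,f_\ell$ be homogeneous generators of $\C[V]^G$ of positive degree. Write $df_I$ for the exterior products of their differentials.

\begin{lemma}\label{ineq}
A basic $j$-form $\eta$ is bounded at $0$ if and only if there are a constant $C$ and a neighbourhood $B$ of $0$ in $Y$ such that
\begin{equation}\label{star}
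|\eta_v(\xi)|\le C\sum_{|I|=j}|(df_I)_v(\xi)|
\qquad\text{for all }v\in\pi^{-1}(B),\ \xi\in\textstyle\bigwedge^jV .
\end{equation}
\end{lemma}

\begin{proof}[Proof of \ref{ineq}]
Suppose $\pi(v)$ is a smooth point and $\pi$ is a submersion at $v$. Then (\ref{star}) at $v$ is equivalent, up to a constant depending only on $\ell$, to a bound for the norm of $\eta$ at $\pi(v)$. Such points are dense in $V$ and their images are dense in $Y$. Both implications follow by continuity.
\end{proof}

\begin{corollary}\label{restrict}
Let $U\subset V$ be a subspace stable under a reductive subgroup $K\subset G$. If a basic form on $V$ is bounded at $0\in V\quot G$, then its restriction to $U$ is bounded at $0\in U\quot K$. In particular, $b(V,G)\le b(U,G)$ for every $G$-submodule $U$.
\end{corollary}

\begin{proof}[Proof of \ref{restrict}]
The functions $f_a|_U$ are polynomials in generators of $\C[U]^K$, so (\ref{star}) passes to $U$. If $U$ is a submodule, each basic form on $U$ is the restriction of its pull-back under an equivariant projection $V\to U$.
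\end{proof}

\begin{corollary}\label{weight}
Let $\eta$ be a basic $j$-form of weight $w$ that is bounded at $0$. Then, for every $v\in V$, the value $\eta_v$ lies in the span of the $(df_I)_v$ with $df_I$ of weight at most $w$.
\end{corollary}

\begin{proof}[Proof of \ref{weight}]
Suppose these $(df_I)_v$ all vanish on $\xi$. Applying (\ref{star}) to $\epsilon v$ and $\epsilon^j\xi$ gives $\epsilon^w|\eta_v(\xi)|=O(\epsilon^{w+1})$. Hence $\eta_v(\xi)=0$.
\end{proof}

\begin{proposition}\label{dim}
If $Y$ is singular, then $b(V,G)\le\dim Y$.
\end{proposition}

\begin{proof}[Proof of \ref{dim}]
The vertex is a singular point. By (\ref{top}) there is an unbounded basic form $\eta$ of degree $\dim Y$. We may take it homogeneous, of weight $w>0$. It is closed, so $w\eta=d(\iota_E\eta)$, where $E$ is the Euler field of $V$. The form $\iota_E\eta$ is basic, because $E$ commutes with $G$.
\end{proof}

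\section{Invariant horizontal differentials and smoothness}

We return to the notation of the introduction.

\begin{theorem}\label{main}
Let $y\in Y$ have stabilizer $H$ and slice representation $N$. Let $r$ be the rank of $H$, and let $m$ be the largest dimension of an irreducible summand of $N$. Let $1\le k\le n$, and assume that
\begin{enumerate}
\item[(i)] $H$ is finite, or
\item[(ii)] $H^0$ is central in $H$ and $k\ge2$, or
\item[(iii)] $k\ge(2r+3)m-1$.
\end{enumerate}
Then $(d\pi^k)^G$ is surjective at $y$ if and only if $Y$ is smooth at $y$.
\end{theorem}

\begin{corollary}\label{global}
Let $r$ be the rank of $G$ and let $1\le k\le n$. The support of the cokernel of $(d\pi^k)^G$ is exactly the singular locus of $Y$ in each of these cases:
\begin{enumerate}
\item[(a)] $G$ is finite;
\item[(b)] $G^0$ is central in $G$ and $k\ge2$;
\item[(c)] $X$ is a closed $G$-subvariety of a sum of representations of dimension at most $m$, and $k\ge(2r+3)m-1$;
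\item[(d)] $G^0$ is a torus and $k\ge(2r+3)\,|G/G^0|-1$.
\end{enumerate}
\end{corollary}

Both statements follow from an estimate for $b$.

\begin{theorem}\label{bound}
Let $V$ be a representation of a reductive group $G$ such that $V\quot G$ is singular.
\begin{enumerate}
\item[(i)] If $G$ is finite, then $b(V,G)\le2$.
\item[(ii)] If $G^0$ is central in $G$, then $b(V,G)\le3$.
\item[(iii)] If $G$ has rank at most $r$ and the irreducible summands of $V$ have dimension at most $m$, then $b(V,G)\le(2r+3)m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \ref{main} and \ref{global}]
The morphism is an isomorphism at smooth points. By Luna's slice theorem \cite{Lu1}, the germs $(Y,y)$ and $(N\quot H,0)$ are analytically isomorphic, so $b(Y,y)=b(N,H)$. If $y$ is singular, apply (\ref{bound}) and (\ref{coker}). This proves the theorem.

In cases (a) and (b) of the corollary, the hypothesis on $G$ passes to every stabilizer. In case (c), $N$ is an $H$-submodule of the ambient representation. In case (d), $H\cap G^0$ is a diagonalizable subgroup of index at most $|G/G^0|$ in $H$, and this index bounds the dimension of every irreducible $H$-module.
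\end{proof}

We now begin the proof of (\ref{bound}). Part (iii) is proved in this section, and parts (i) and (ii) in the next two.

\subsubsection*{Reduction to an isolated singularity}

This reduction is the one used in \cite{Jam}. Suppose $Y=V\quot G$ has a singular point $y\ne0$. Let $v$ lie in the closed orbit over $y$, with stabilizer $H$. Some homogeneous invariant of positive degree is nonzero at $v$, so the radial direction is not tangent to $Gv$. The slice can therefore be written $\C v\oplus V'$, with $V'\subset V$ an $H$-submodule. Then $(Y,y)$ is isomorphic to the germ of $\C\times V'\quot H$ at the origin. So $V'\quot H$ is singular, and (\ref{vertex}) and (\ref{formal}) give
\[
b(V,G)\le b(V',H).
\]
Each hypothesis of (\ref{bound}) passes to $(V',H)$. By induction on $\dim V$, \emph{it suffices to prove each part when $0$ is the only singular point of $Y$.}

\subsubsection*{Reduction to a bounded number of summands}

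Write $V=\bigoplus_{i\in I}V_i$ with the $V_i$ irreducible. For $J\subset I$, put $V_J=\bigoplus_{i\in J}V_i$ and $Y_J=V_J\quot G$. This is a closed subvariety of $Y$.

\begin{proposition}\label{helly}
Let $G$ have rank at most $r$. If $Y\setminus0$ is smooth and $Y_J$ is smooth whenever $|J|\le2r+3$, then $Y$ is smooth.
\end{proposition}

\begin{proof}[Proof of \ref{helly}]
We may assume $n=\dim Y\ge2$. The torus $\T=(\C^*)^I$ acts on $V$ by scalars on the summands, and hence acts on $Y$. For $y\in Y$, choose $v$ in the closed orbit over $y$ and put $\supp y=\{i:v_i\ne0\}$. Then $y\in Y_{\supp y}$. We first show that
\begin{equation}\label{supp}
|\supp y|\le r+\dim\T y .
\end{equation}
Let $S$ be the identity component of the stabilizer of $y$ in $(\C^*)^{\supp y}$. It preserves the closed orbit $Gv=G/H$, acts faithfully on it, and commutes with $G$. So $S$ embeds in $N_G(H)/H$, and $\dim S\le r$. This proves (\ref{supp}).

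Choose a minimal system of $\T$-homogeneous generators of $\C[V]^G$. The support of a generator is the set of $i$ in which it has positive degree. The generators with support in $J$ form a minimal system of generators of $\C[Y_J]$. In particular they are coordinates on $Y_J$ when $Y_J$ is smooth. Let $f_1,\dots,f_q$ be the generators whose support has at most $r+2$ elements, and put
\[
F=(f_1,\dots,f_q):Y\longrightarrow\C^q .
\]
Then $F$ embeds every $Y_J$ with $|J|\le r+2$.

Let $y\ne0$ have a one-dimensional $\T$-orbit, and put $J_0=\supp y$. By (\ref{supp}), $|J_0|\le r+1$, so $F(y)\ne0$. We claim that $dF_y$ is bijective. It is equivariant for the identity component $S_y$ of the stabilizer of $y$ in $\T$, so we may treat one weight of $S_y$ at a time.

Let $\nu$ be a weight of $S_y$ in $T_yY$, and put $S'=(\ker\nu)^0$. The fixed locus $Y^{S'}$ is smooth at $y$, and its tangent space contains the $\nu$-weight space. Its points have $\T$-orbits of dimension at most $2$. By (\ref{supp}), its component through $y$ lies in some $Y_J$ with $|J|\le r+2$. Hence $dF_y$ is injective on the $\nu$-weight space.

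Next consider all the $f_a$ having a given $S_y$-weight. Since $S_y$ contains $(\C^*)^{I\setminus J_0}$, their supports agree outside $J_0$. So these supports lie in a single set $J\supset J_0$ with $|J|\le(r+1)+(r+2)$. These $f_a$ are distinct coordinates on the affine space $Y_J$, which contains $y$. Their differentials at $y$ are therefore independent. Hence $dF_y$ is surjective, and the claim is proved.

By Borel's fixed point theorem, applied in $\operatorname{Proj}\C[Y]$, every nonempty closed $\T$-stable subset of $Y\setminus0$ contains a one-dimensional orbit. It follows that $q=n$, that $F^{-1}(0)=\{0\}$, and that $F$ is \'etale on $Y\setminus0$. Being homogeneous, $F$ is finite. Since $\C^n\setminus0$ is simply connected, $F$ has degree one. It is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of \ref{bound}\,(iii)]
We may assume that $0$ is the only singular point. By (\ref{helly}), some $Y_J$ with $|J|\le2r+3$ is singular. By (\ref{restrict}) and (\ref{dim}),
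\[
b(V,G)\le b(V_J,G)\le\dim Y_J\le(2r+3)m.\qedhere
\]
\end{proof}

\section{The case of finite groups}

A representation of a finite group is \emph{fixed-point free} if the group acts freely on the nonzero vectors. We use the following consequence of the classification of these representations.

\begin{claim}{Theorem (Zassenhaus, Vincent, Wolf \cite[Chapters 6 and 7]{Wolf})}
Every irreducible fixed-point free representation of a finite group is induced from a representation of dimension at most two of a subgroup.
\end{claim}

The case-by-case verification is written out in \cite[\S3.2]{SS}. There each such representation of dimension at least two is shown to be induced from dimension two or from a representation of Type I, and those of Type I are induced from characters.

The use of this classification, and the extension of forms from an inducing subspace, come from \cite{SS}. We apply the extension to $2$-forms. This allows us to use a plane spanned by two lines of a system of imprimitivity, and to treat all types at once.

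\begin{proof}[Proof of \ref{bound}\,(i)]
Assume that $0$ is the only singular point of $Y$. The number $b(Y,0)$ does not depend on the presentation $Y=V/G$, so choose one with $G\subset\mathrm{GL}(V)$ of least order.

Let $W\subset G$ be the subgroup generated by reflections. By the theorem of Shephard--Todd and Chevalley, $V/W$ is an affine space. The action of $G/W$ on it is linear in suitable homogeneous coordinates. Hence $W=1$ by minimality. Since $Y\setminus0$ is smooth, the same theorem shows that the stabilizer of a nonzero vector is generated by reflections. Thus $V$ is fixed-point free. Also $G\ne1$ and $\dim V\ge2$, because $Y$ is singular.

By the classification, $V$ is a direct sum of subspaces of dimension one or two that are permuted by $G$. Call them blocks. Let $U$ be a block of dimension two if there is one, and a sum of two blocks otherwise. Let $K\subset G$ be the stabilizer of $U$.

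An element $g$ of prime order stabilizes every block. Otherwise the sum of the translates under $\langle g\rangle$ of a nonzero vector in a moved block would be a nonzero fixed vector. Hence $K\ne1$. As $K$ acts freely on $U\setminus0$, the surface $U/K$ is singular. By (\ref{dim}), there is a $K$-invariant $1$-form $\alpha$ on $U$ with $d\alpha$ unbounded at $0\in U/K$.

Let $p:V\to U$ be the projection along the other blocks. It commutes with $K$, so
\[
\tilde\alpha=\sum_{g\in K\backslash G}(p\circ g)^*\alpha
\]
is a well-defined $G$-invariant form on $V$. For $g\notin K$, the space $p(gU)=U\cap gU$ has dimension at most one. So the $2$-form $(p\circ g)^*d\alpha$ vanishes on $U$. Therefore $d\tilde\alpha|_U=d\alpha$, and $d\tilde\alpha$ is unbounded by (\ref{restrict}).
\end{proof}

\section{The case of a central torus}

In this section $T=G^0$ is central in $G$. It is a torus, and it acts by a character on each irreducible $G$-module. We begin with finite quotients of cones over products of projective spaces.

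\begin{lemma}\label{segre}
Let $V=V_1\oplus\dots\oplus V_s$ be a sum of $G$-modules on which $T$ acts by characters $\chi_1,\dots,\chi_s$. Assume that, up to a scalar, there is exactly one linear relation $\sum a_i\chi_i=0$, and that all $a_i>0$. If $\dim V_1\ge2$ and $\dim V_2\ge2$, then $b(V,G)\le3$.
\end{lemma}

\begin{proof}[Proof of \ref{segre}]
A homogeneous invariant is homogeneous on each $V_i$, with multidegree proportional to $(a_i)$. The quotient has dimension $1+\sum(\dim V_i-1)$. Put $V'=V_1$ and $V''=V_2\oplus\dots\oplus V_s$, and write $d=d'+d''$ accordingly. Both $d'$ and $d''$ commute with $G$.

At a general point $v$, let $A'\subset V'^*$ and $A''\subset V''^*$ be the spaces of covectors that vanish on all the components $v_i$. Both are nonzero. A form with values in $A'\wedge A''$ is horizontal.

Let $f$ be a nonzero homogeneous invariant of least positive degree $t_0$. The closed form $\Theta=d''d'\log f$ has values in $A'\wedge A''$. So $f^2\Theta$ is a basic form of weight $2t_0$. If $\Theta\ne0$, its derivative $2f\,df\wedge\Theta$ is nonzero. Every product of three differentials of invariants has weight at least $3t_0$, so this derivative is unbounded by (\ref{weight}).

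We may thus assume $\Theta=0$. Then $f=\phi\psi$, with $\phi\in\C[V']$ and $\psi\in\C[V'']$.

For a homogeneous invariant $h$ of degree $ct_0>0$, let $u_h$ be a local branch of $h/f^c$. Here $c\ge1$ is rational. The function $u_h$ is homogeneous of degree zero on each $V_i$. Hence
\[
dh=c\,h\,\frac{df}f+f^c\,d'u_h+f^c\,d''u_h\ \in\ \C\,df\oplus A'\oplus A''.
\]
The space on the right has dimension $\dim V\quot G$, so it is spanned by the $dh$. We can therefore choose homogeneous invariants $g'$ and $g''$, of least possible degrees $t'=c't_0$ and $t''=c''t_0$, such that $d'u_{g'}\ne0$ and $d''u_{g''}\ne0$.

A product $dh_1\wedge dh_2\wedge dh_3$ of weight less than $t_0+t'+t''$ has zero component in $df\wedge A'\wedge A''$. By (\ref{weight}), it now suffices to find a basic $2$-form $\alpha$, of weight less than $t_0+t'+t''$, of the shape
\[
\alpha=f^e\omega,\qquad e>0,
\]
where $\omega$ is closed, nonzero and has values in $A'\wedge A''$. Indeed, $d\alpha=ef^{e-1}df\wedge\omega$ is then unbounded.

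Suppose first that $d''d'u_h\ne0$ for $h=g'$ or $h=g''$. Take $\alpha=f^{1+c}\,d''d'u_h$, where $\deg h=ct_0$. Since $u_h=h\phi^{-c}\psi^{-c}$, and $d'$ and $d''$ each differentiate only one of the factors $\phi,\psi$, this form is polynomial. It is invariant, and its weight is $t_0+t'$ or $t_0+t''$.

Suppose instead that both mixed derivatives vanish. Then $d'u_{g'}$ is a closed form depending only on the variables of $V'$. The nonzero invariant polynomial form
\[
\lambda'=f\,d'g'-c'g'\,d'f=f^{1+c'}d'u_{g'}
\]
is the product of $\psi^{1+c'}$ and a form on $V'$. Fixing each set of variables in turn shows that both factors are polynomial. Since $c'\ge1$, it follows that $\psi^2$ divides $\lambda'$. In the same way $\phi^2$ divides $\lambda''=f^{1+c''}d''u_{g''}$. So
\[
\alpha=f^{-2}\lambda'\wedge\lambda''=f^{c'+c''}\,d'u_{g'}\wedge d''u_{g''}
\]
is a basic form of the required shape, of weight $t'+t''$.
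\end{proof}

\begin{proof}[Proof of \ref{bound}\,(ii)]
Assume that $0$ is the only singular point of $Y$. Consider all presentations $Y\simeq V\quot G$ with $G\subset\mathrm{GL}(V)$ and $G^0$ central. Choose one with $\dim V$ minimal and, subject to this, with $|G/G^0|$ minimal. Put $Z=V\quot T$ and $\Gamma=G/T$.

\subsubsection*{The group $\Gamma$ acts freely on $Z\setminus0$}

Choose coordinates $x_a$ on $V$ that are eigenfunctions of $T$. Each $x_a$ occurs in some $T$-invariant monomial. Otherwise its weight space, which is $G$-stable, could be deleted from $V$. So some $T$-invariant monomial involves all the coordinates.

For each $a$, there is also a $T$-invariant monomial involving exactly the coordinates other than $x_a$. If not, convex duality gives a one-parameter subgroup $\lambda$ of $T$ whose weights on the other coordinates are nonnegative and not all zero. Its weight on $x_a$ is then negative. So the weight space of $x_a$ is a line, and $V=\C\oplus V'$ as a $G$-module. An invariant monomial in $x_a^{\pm1}$ and the other coordinates has nonnegative exponent in $x_a$. Hence
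\[
\C[V]^G=\C[V][x_a^{-1}]^G\simeq\C[V']^{G'},
\]
where $G'$ is the subgroup fixing $x_a$. This contradicts minimality.

Let $V^\circ$ be the set of points with at most one zero coordinate. By the last two paragraphs, its points have closed $T$-orbits and finite stabilizers. Every prime divisor of the normal variety $Z$ is dominated by a divisor of $V$, and so meets the image of $V^\circ$.

Suppose that $g\in G\setminus T$ fixes a prime divisor of $Z$ pointwise. We may choose the coordinates so that $g$ is diagonal too. Then $gv=tv$ for some $v\in V^\circ$ and $t\in T$. The diagonal element $\sigma=t^{-1}g\notin T$ fixes $v$, so it is a reflection.

Since the centre of $G$ has finite index, $[G,G]$ is finite by Schur's theorem. The conjugates of $\sigma$ thus generate a finite reflection group $W\subset\langle\sigma\rangle[G,G]$. The group $G/W$ acts linearly on the affine space $V/W$, with quotient $Y$, and it has fewer components than $G$. This again contradicts minimality.

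So $Z\to Y$ is a Galois cover with group $\Gamma$, unramified in codimension one. By purity of the branch locus, it is \'etale over $Y\setminus0$. Thus $\Gamma$ acts freely on $Z\setminus0$.

\subsubsection*{The diagonalizable case}

Suppose that $G$ is diagonalizable. Then $Y$ is toric, and the exponents of the invariant monomials span a cone over a polytope $P$. The toric variety attached to a face of $P$ has the form $V_J\quot G$ for a coordinate subspace $V_J$.

If some two-dimensional face is not a triangle, it gives a singular threefold $V_J\quot G$. Then $b(V,G)\le3$ by (\ref{restrict}) and (\ref{dim}).

Suppose that all two-dimensional faces are triangles. The polytope $P$ is simple, because $Y\setminus0$ is smooth. So any two edges at a vertex lie in a common two-dimensional face, and their other endpoints are adjacent. A vertex and its $\dim P$ neighbours therefore span a complete graph. By regularity and connectedness, this is the whole graph of $P$. Hence $P$ is a simplex, and $Y$ is the quotient of a vector space by a finite abelian group. Part (i) gives $b(Y,0)\le2$.

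\subsubsection*{Conclusion}

Otherwise $V=\bigoplus V_i$ has an irreducible summand $V_1$ of dimension at least two. In particular $\Gamma\ne1$. Let $T$ act on $V_i$ by $\chi_i$. The cone of relations $\sum a_i\chi_i=0$ with $a_i\ge0$ has an extremal ray with $a_1>0$, because the coordinates of $V_1$ occur in invariant monomials. Let $J$ be the support of this ray. The $\chi_i$ with $i\in J$ satisfy only one relation, up to a scalar. By (\ref{restrict}), it suffices to show that $b(V_J,G)\le3$.

If $\dim V_i\ge2$ for a second index $i\in J$, this is (\ref{segre}).

If not, the $V_i$ with $i\in J\setminus\{1\}$ are lines. Let $x_i$ be their coordinates, and let $F\subset G$ be the subgroup fixing all the $x_i$. Their characters are independent, so $T$ is transitive on the set of nonzero values of $(x_i)$. Invariant Laurent monomials have multidegree a nonnegative multiple of $(a_i)$. So restriction to $x_i=1$ gives $V_J\quot G\simeq V_1\quot F$. The relation shows that $F$ acts on $V_1$ through a finite group.

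This quotient is singular. Indeed, it equals $(V_J\quot T)/\Gamma$, where $V_J\quot T$ is normal of dimension at least two, and $\Gamma\ne1$ fixes the vertex and acts freely elsewhere. If the quotient were smooth, this would contradict purity. Part (i) now gives $b(V_J,G)\le2$.
\end{proof}

\section{The case of semisimple groups}

\begin{theorem}\label{ss}
Let $G$ be connected and semisimple. There is an integer $k_0(G)$ such that, for every $G$-module $V$ and $k_0(G)\le k\le\dim V\quot G$, the morphism $(d\pi^k)^G$ is surjective if and only if $V\quot G$ is smooth. For all but finitely many irreducible $V$, it is surjective in no degree $1\le k\le\dim V\quot G$.
\end{theorem}

The proof rests on the next lemma. It uses the slice method of Kac, Popov and Vinberg \cite{KPV}, and is close to Popov's finiteness theorem for representations with a free algebra of invariants \cite{Pop}. We need a singular point with \emph{finite} stabilizer, so we give the argument.

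\begin{lemma}\label{large}
Let $G$ be connected and semisimple. For all but finitely many irreducible $G$-modules $V$, the quotient $V\quot G$ has a singular point whose stabilizer has finite image in $\mathrm{GL}(V)$.
\end{lemma}

\begin{proof}[Proof of \ref{large}]
We may assume that $G$ is simply connected. Suppose there is an infinite sequence of pairwise non-isomorphic exceptions. After passing to a subsequence, the highest weight on each simple factor is either constant or tends to infinity. Discard the factors that act trivially. Then
\[
G=S\times G',\qquad V=W\otimes V',
\]
where $V'$ is a fixed $G'$-module with finite kernel, $S\ne1$, and the highest weight of $W$ tends to infinity on each simple factor of $S$.

Let $A$ be a maximal torus of $S$, with weight lattice $P$ and root lattice $Q$. Fix a regular element $\gamma\in A$ of prime order $p$, where $p>[P:Q]$ and $p>\operatorname{rank}G+1$.

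The weights of $W$ are the points of a coset of $Q$ that lie in the convex hull of the extreme weights. These convex hulls exhaust $P\otimes\mathbb R$. Every coset of $Q$ contains a coset of $pQ$ lying in $pP$, and characters in $pP$ are trivial on $\gamma$. So, far enough along the sequence, every nontrivial one-parameter subgroup of $A$ is negative on at least $\dim V'$ distinct weights of $W^\gamma$.

Choose a nonzero vector $w_\nu$ for each weight $\nu$ of $W^\gamma$. Choose vectors $v'_\nu\in V'$ such that any $\dim V'$ of them span $V'$. Put
\[
v=\sum_\nu w_\nu\otimes v'_\nu\in V^\gamma .
\]
Let $(\mu,\mu')$ be a nontrivial one-parameter subgroup of $A\times G'$. If $\mu$ is nontrivial, the $v'_\nu$ with $\langle\nu,\mu\rangle<0$ span $V'$. One of them then has a nonzero component of nonpositive weight for $\mu'$. If $\mu$ is trivial, some $v'_\nu$ has a nonzero component of negative weight for $\mu'$. In both cases $v$ has a component of negative weight. By the Hilbert--Mumford criterion, $v$ has closed orbit and finite stabilizer under $A\times G'=Z_G(\gamma)^0$.

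Luna's criterion \cite{Lu2} says that a point fixed by $\gamma$ has closed $G$-orbit if and only if it has closed $Z_G(\gamma)$-orbit. So $Gv$ is closed. Its stabilizer $H$ is reductive and contains $\gamma$, and $\gamma$ fixes no nonzero vector of $\operatorname{Lie}H$. An automorphism of finite order of a nonzero semisimple Lie algebra has nonzero fixed vectors, so $H^0$ is a torus. Its rank is less than $p-1$, so $\gamma$ acts trivially on it. Hence $H$ is finite.

Suppose that $V\quot G$ is smooth at the image of $v$. Then $H$ acts on the slice as a group generated by reflections, possibly the trivial group. Since $\gamma$ acts nontrivially on $V$, there is $\sigma\in H$ with
\[
0<\operatorname{rank}_V(\sigma-1)\le\dim G+1 .
\]
If $\sigma$ is central in $G$, it is a scalar, and $\dim V\le\dim G+1$. Otherwise some simple ideal $\mathfrak g_1$ of $\operatorname{Lie}G$ contains a nonzero element $\operatorname{Ad}(\sigma)\xi-\xi$. This element has rank at most $2(\dim G+1)$ on $V$. Its conjugates span $\mathfrak g_1$, and $V=\mathfrak g_1V$. So $\dim V\le2\dim G\,(\dim G+1)$. Both bounds fail far along the sequence. The image of $v$ is then a singular point with finite stabilizer, a contradiction.
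\end{proof}

\begin{proof}[Proof of \ref{ss}]
Let $m$ be the largest dimension of an exception in (\ref{large}), and let $r$ be the rank of $G$. Put $k_0(G)=(2r+3)m-1$.

Suppose $V$ has an irreducible summand $U$ that is not an exception. By the slice theorem, (\ref{bound})\,(i) and (\ref{vertex}), we have $b(U,G)\le2$. So $b(V,G)\le2$ by (\ref{restrict}). Then $V\quot G$ is singular, and by (\ref{coker}) surjectivity fails in every degree $1\le k\le\dim V\quot G$.

Otherwise all irreducible summands of $V$ have dimension at most $m$, and (\ref{global})\,(c) applies.
\end{proof}

\appendix
\section{Quadric cones}\label{quadrics}

Let $Q_\ell$ be the cone $\sum_{i=0}^\ell x_iy_i=0$. It has dimension $2\ell+1$ and an isolated singularity. It is classical that $Q_\ell$ is a reductive quotient; see \cite[\S4]{Mal} for related questions.

For $\ell=1$, it is the quotient of $\C^4$ by $\C^*$ with weights $(1,1,-1,-1)$. For $\ell\ge2$, let $\mathrm{SL}_\ell$ act on $\ell+1$ vectors $v_0,\dots,v_\ell$ and one covector $u$. The invariants are generated by the signed maximal minors $x_i$ and the contractions $y_i=u(v_i)$. Cramer's rule gives the relation $\sum x_iy_i=0$, and the quotient has dimension $2\ell+1$. So the quotient is $Q_\ell$.

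For $k\le2\ell-1$, exterior multiplication by the differential of the equation gives a free resolution of $\Omega^k_{Q_\ell}$ of length $k$. So this module has depth at least $2$ at the vertex, and it is reflexive; compare \cite{Gra}. Thus $(d\pi^k)^G$ is surjective for all $k\le2\ell-1$, although $Q_\ell$ is singular. This has three consequences.

First, every reductive group $G$ of positive dimension contains $\C^*$, and the smooth affine variety $G\times^{\C^*}\C^4$ has quotient $Q_1$. Together with (\ref{global})\,(a), this shows that \emph{the converse of Brion's theorem holds in every degree, for all smooth affine $G$-varieties, if and only if $G$ is finite.} In particular the condition $k\ge2$ in (\ref{main})\,(ii) cannot be dropped, even for tori.

Second, $Q_2$ shows that (\ref{main})\,(ii) fails for $\mathrm{SL}_2$ in degrees $2$ and $3$.

Third, taking $\ell=r+1$ shows that any bound replacing the one in (\ref{main})\,(iii), or in (\ref{ss}), must be at least $2r+2$ for $\mathrm{SL}_{r+1}$.

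\end{document}
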